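\documentclass[12pt,letterpaper]{amsart}
\usepackage{geometry,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\Omega}
\newcommand{\Dc}{\overline{\Omega}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\Lev}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\title[Hankel operators and discs near the boundary]{Hankel operators and analytic discs near the boundary of pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\D$ be any bounded pseudoconvex domain in $\C^n$. Up to an absolute constant, the essential norm of a Hankel operator on $A^2(\D)$ is at most the amount by which its symbol fails to be holomorphic along analytic discs that approach $b\D$. On smooth Hartogs domains in $\C^2$ this characterizes the compact Hankel operators with symbols in $C(\Dc)$, and the condition amounts to fine holomorphy on the boundary. On semialgebraic Lipschitz domains in $\C^2$ it reduces to holomorphy along the discs contained in $b\D$.
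\end{abstract}
\maketitle

For a bounded domain $\D\subset\C^n$, write $P$ for the orthogonal projection of $L^2(\D)$ onto the Bergman space $A^2(\D)$. A bounded symbol $\phi$ defines the Hankel operator $H_\phi g=\phi g-P(\phi g)$ on $A^2(\D)$. We ask which $\phi\in C(\Dc)$ make $H_\phi$ compact when $\D$ is pseudoconvex.

Say that $\phi$ is \emph{holomorphic along discs} in a set $X$ if $\phi\circ f$ is holomorphic whenever $f:\mathbb D\to X$ is. \v{C}u\v{c}kovi\'c and \c{S}ahuto\u{g}lu \cite{CS} first connected this property with compactness. For continuous symbols, necessity was established in \cite{CCS}.

\begin{theorem*}[Clos--\c{C}elik--\c{S}ahuto\u{g}lu]
Suppose that the bounded domain $\D$ is either convex, or pseudoconvex and Lipschitz in $\C^2$. If $\phi\in C(\Dc)$ has a compact Hankel operator, then $\phi$ is holomorphic along discs in $b\D$.
\end{theorem*}

The converse on convex domains is due to \c{C}elik, \c{S}ahuto\u{g}lu and Straube \cite{CSS} for $C^1$ symbols, and to Zimmer \cite{Zi} for continuous ones. Zimmer's result covers a larger class.

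\begin{theorem*}[Zimmer]
On a bounded domain with bounded intrinsic geometry and $C^0$ boundary, $\phi\in C(\Dc)$ has a compact Hankel operator exactly when it is holomorphic along discs in $b\D$.
\end{theorem*}

On general pseudoconvex domains the converse fails. Matheos \cite{Ma} found a smooth Hartogs domain in $\C^2$ with no disc in its boundary and a noncompact $\dbar$-Neumann operator. By \cite{SZ}, this domain has noncompact Hankel operators with smooth symbols. Catlin's property (P) \cite{Ca} makes $H_\phi$ compact for \emph{all} $\phi\in C(\Dc)$, and on smooth Hartogs domains in $\C^2$ it is also necessary for this \cite{CF,SZ}. These results do not say which individual operators are compact when (P) fails.

We show that a converse does hold, on every bounded pseudoconvex domain, once discs \emph{in} the boundary are replaced by discs \emph{near} it. A closed disc in an open set $V$ is a map $f:\overline{\mathbb D}\to V$ that is holomorphic near $\overline{\mathbb D}$. Let $H^2$ be the Hardy space of $\mathbb D$, and let $\|\cdot\|_\T$ be the $L^2$ norm for normalized arc length on the unit circle. Put
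\begin{align*}
d(\phi,f)&=\inf\{\|\phi\circ f-h\|_\T:\ h\in H^2,\ h(0)=\phi(f(0))\},\\
d(\phi,V)&=\sup\{d(\phi,f):\ f\text{ is a closed disc in }V\},\\
d_b(\phi)&=\inf\{d(\phi,\D\setminus A):\ A\subset\D\text{ is compact}\}.
\end{align*}
For example, $d(\phi,f)\le2\ep$ if $\phi\circ f$ is uniformly within $\ep$ of a holomorphic function on $\mathbb D$.

\begin{theorem}\label{ThmMain}
There is an absolute constant $C$ such that, for every bounded pseudoconvex domain $\D\subset\C^n$ and every bounded $\phi\in C(\D)$, the norm and the essential norm of $H_\phi$ satisfy
\[\|H_\phi\|\le C\,d(\phi,\D),\qquad \|H_\phi\|_e\le C\,d_b(\phi).\]
In particular, $H_\phi$ is compact if $d_b(\phi)=0$.
\end{theorem}

Nothing is assumed about $b\D$ or about the invariant metrics of $\D$, and $C$ does not depend on $n$. The compactness results for convex domains and for property (P) follow quickly (see Remark \ref{RemKnown}).

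The condition $d_b(\phi)=0$ is also necessary on the class that contains Matheos' example, and there it can be made explicit. Let $\D\subset\C^2$ be a smooth bounded pseudoconvex Hartogs domain. It has a defining function $r$ that is invariant under $(z,w)\mapsto(z,e^{i\theta}w)$. Near the orbit of a boundary point where $r_w\ne0$, the boundary is a \emph{sheet}
\[\{(z,w):\ z\in D,\ |w|=e^{-\rho(z)}\},\]
where $D$ is a disc and $\rho$ is smooth. The weakly pseudoconvex points of the sheet are those over $K=\{z\in D:\Delta\rho(z)=0\}$. The \emph{Laurent coefficient} $a_m(z)$ of $\phi$, for $m\in\mathbb Z$, is the mean of $\phi(z,w)w^{-m}$ over the circle $|w|=e^{-\rho(z)}$.

We call $a\in C(D)$ \emph{finely holomorphic on $K$} if
\begin{equation}\label{EqFine}
\int a\,d\mu_p=a(p)\quad\text{and}\quad\int za\,d\mu_p=p\,a(p)
\end{equation}
for every closed disc $\overline{D_0}\subset D$ and every $p\in K\cap\overline{D_0}$. Here $\mu_p$ is the law of the point at which Brownian motion started at $p$ first leaves $K\cap\overline{D_0}$. This says that $a$ and $za$ are finely harmonic on the fine interior of $K$, which is the usual notion \cite{DG,Fu}. Only \eqref{EqFine} will be used.

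\begin{theorem}\label{ThmHartogs}
Let $\D\subset\C^2$ be a smooth bounded pseudoconvex Hartogs domain, not necessarily complete, and let $\phi\in C(\Dc)$. The following are equivalent.
\begin{itemize}
\item[i.] $H_\phi$ is compact on $A^2(\D)$.
\item[ii.] $d_b(\phi)=0$.
\item[iii.] $\phi$ is holomorphic along discs in $b\D$, and on every sheet all of its Laurent coefficients are finely holomorphic on $K$.
\end{itemize}
\end{theorem}

For domains described by polynomial inequalities, the theorem of Clos, \c{C}elik and \c{S}ahuto\u{g}lu in $\C^2$ has a literal converse.

\begin{corollary}\label{CorAlg}
Let $\D\subset\C^2$ be a bounded semialgebraic pseudoconvex domain with Lipschitz boundary, and let $\phi\in C(\Dc)$. Then $H_\phi$ is compact if and only if $\phi$ is holomorphic along discs in $b\D$.
\end{corollary}

\begin{remark}
We do not obtain a necessary and sufficient condition on all pseudoconvex domains, and $d_b(\phi)=0$ is not one. Wang, Yuan and Zhang \cite{WYZ} constructed a smooth Reinhardt domain in $\C^3$ with a compact $\dbar$-Neumann operator and a disc in its boundary. There $H_\phi$ is compact for all $\phi\in C(\Dc)$. However, translating a piece of the disc into $\D$ shows that $d_b(\overline z_j)>0$ for some $j$. So Theorem \ref{ThmHartogs} is special to dimension two. Its proof also uses the symmetry, without which the theorem of Christ and Fu fails in $\C^2$ \cite{Yu}.
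\end{remark}

We begin with a way of verifying $d_b(\phi)=0$ on the boundary itself. Theorem \ref{ThmMain} is proved next, independently of that section. The last section treats Theorem \ref{ThmHartogs} and Corollary \ref{CorAlg}.

\section*{Martingales in the boundary}

Discs that tend to $b\D$ need not converge, but the Brownian motions on them have limits in law. A \emph{conformal martingale} in $\C^m$ is a continuous $L^2$-bounded martingale $Z$ for which all products $Z^jZ^k$ are martingales. By It\^o's formula, holomorphic functions of $Z$ are conformal local martingales. A scalar conformal martingale is a time change of planar Brownian motion. We refer to \cite{RY} for these facts and the rest of the stochastic calculus used below.

Let $\phi$ be bounded and continuous on a bounded set $X\subset\C^n$. We call $\phi$ \emph{stochastically holomorphic on $X$} if $\phi(Z)k$ is a martingale for every conformal martingale $(Z,k)$ with values in $X\times\C$. Since $\sup_t|k_t|$ is integrable, it suffices that $\phi(Z)k$ be a local martingale. By conditioning, we may always take the initial value to be constant.

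\begin{lemma}\label{LemRules}
Each of the following implies that $\phi$ is stochastically holomorphic on $X$.
\begin{itemize}
\item[(a)] $\phi$ is a uniform limit on $X$ of functions holomorphic near $X$.
\item[(b)] $\phi$ is stochastically holomorphic on a relative neighborhood of each point of $X$.
\item[(c)] For some polynomial $R$, $\phi$ is stochastically holomorphic on $X\cap\{R=0\}$ and on $X\setminus\{R=0\}$.
\item[(d)] $X$ is the intersection of a closed ball with the boundary of a closed convex set, and $\phi$ is holomorphic along discs in $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from It\^o's formula.

For (b), choose a positive Lipschitz function $\eta$ on $X$ such that $\phi$ is stochastically holomorphic on each $X\cap\overline{B(x,\eta(x))}$. Stop $Z$ each time it has moved a distance $\eta(x)$ from its previous stopping point $x$. These times increase to infinity, and $\phi(Z)k$ is a martingale between consecutive ones.

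For (c), recall that planar Brownian motion does not visit $0$ at positive times. So $R(Z)$ never vanishes if $R(Z_0)\neq0$. If $R(Z_0)=0$, let $\tau_s$ be the first time at which the quadratic variation of $R(Z)$ exceeds $s$. Then $R(Z)=0$ up to time $\tau_0$, and $R(Z)\ne0$ from time $\tau_s$ on, for $s>0$. Now let $s\downarrow0$, so that $\tau_s\downarrow\tau_0$.

For (d), take a complex linear $\ell\ne0$ whose real part is maximal at $Z_0$ on the convex set. The martingale $\re\ell(Z)$ never exceeds its initial value, so it is constant. Hence $Z$ stays in a compact convex set $Q\subset X$. Suppose that $Q$ has empty interior in its complex affine hull. Then it lies in a real hyperplane of that hull. A scalar conformal martingale with constant real part is constant, so $Z$ stays in a complex hyperplane of the hull. Repeating this, we may assume that $Q$ has interior in its complex affine hull. Then $\phi$ is holomorphic on that interior, and dilations show that (a) applies on $Q$.
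\end{proof}

\begin{lemma}\label{LemLimit}
Let $\D$ be a bounded domain. If $\phi\in C(\Dc)$ is stochastically holomorphic on $b\D$, then $d_b(\phi)=0$.
\end{lemma}

\begin{proof}
Otherwise there are $c>0$ and closed discs $f_j$ in $\D$, lying within $1/j$ of $b\D$, with $d(\phi,f_j)>c$. Under the bilinear pairing on $L^2(\T)$, the annihilator of $\{h\in H^2:h(0)=0\}$ is $H^2$. So there are polynomials $k_j$ with $\|k_j\|_\T\le1$ and
\begin{equation}\label{EqDual}
\Big|\int_\T\big(\phi\circ f_j-\phi(f_j(0))\big)k_j\Big|\ge c.
\end{equation}
Compose $(f_j,k_j)$ with Brownian motion started at $0$ and stopped on $\T$. Reparametrize time to get a conformal martingale $U_j$ whose total quadratic variation at time $t$ is $\min(t,T_j)$. The $U_j$ are uniformly bounded in $L^2$, so the expectations of the $T_j$ are bounded.

By the Burkholder--Davis--Gundy inequalities and Kolmogorov's criterion, the pairs $(U_j,T_j)$ are tight, and all moments of $U_j(t)$ are bounded for fixed $t$. Hence a subsequence of $U_j$ converges in law to a conformal martingale $(Z,k)$, and $Z$ takes values in $b\D$. The terminal values also converge, because $U_j$ is constant after $T_j$. They are uniformly integrable, so \eqref{EqDual} gives $|\mathbb E[(\phi(Z_\infty)-\phi(Z_0))k_\infty]|\ge c$. This is impossible, since $\phi(Z)k$ and $k$ are martingales.
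\end{proof}

\begin{remark}\label{RemKnown}
Lemma \ref{LemRules}(d), Lemma \ref{LemLimit} and Theorem \ref{ThmMain} give the sufficiency part of Zimmer's theorem for convex domains. Under property (P), It\^o's formula shows that every conformal martingale in $b\D$ is constant, so $d_b(\phi)=0$ for all $\phi\in C(\Dc)$.
\end{remark}

\section*{Proof of Theorem \ref{ThmMain}}

We write $\Lev u(X)=\sum u_{z_j\overline z_k}X_j\overline X_k$, and we identify a $(0,1)$-form with its vector of coefficients. We use three known results.
\begin{itemize}
\item (Poletsky \cite{Po}.) Let $u\ge0$ be continuous on an open set $V\subset\C^m$. The infimum of $\int_\T u\circ f$ over the closed discs $f$ in $V$ with $f(0)=x$ is a plurisubharmonic function of $x$.
\item (Berndtsson \cite[Theorem 1.1]{Be}.) Let $\kappa(z,\xi)$ be plurisubharmonic on a pseudoconvex domain, and let $K_z$ be the Bergman kernel of the slice over $z$ with weight $e^{-\kappa(z,\cdot)}$. Then $\log K_z(\xi,\xi)$ is plurisubharmonic in $(z,\xi)$, or identically $-\infty$.
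\item (See \cite[Chapter 2]{St}.) On a smooth bounded pseudoconvex domain, let $\lambda\le0$ be smooth up to the boundary. Every $(0,1)$-form $u\in\operatorname{Dom}\dbar\cap\operatorname{Dom}\dbar^*$ satisfies
\begin{equation}\label{EqBasic}
\int e^\lambda\Lev\lambda(u)\le\|\dbar u\|^2+\|\dbar^*u\|^2.
\end{equation}
\end{itemize}

The next lemma turns information on discs into a weight of Catlin's type that is adapted to a single symbol. Passing from a Finsler metric to a Hermitian one through Bergman kernels is an idea of Berndtsson \cite{Be2}. A related use of pseudoconvexity in an additional variable to solve $\dbar$ appears in \cite{BR}.

\begin{lemma}\label{LemWeight}
Let $V\subset\C^n$ be open, $\phi\in C(V)$ and $\ep>d(\phi,V)$. Near any compact subset of $V$ there are smooth functions $\psi$ and $\lambda$, with $-2\le\lambda\le0$, such that
\[|\psi-\phi|\le15\ep\quad\text{and}\quad\Big|\sum_k\psi_{\overline z_k}\overline X_k\Big|^2\le2\cdot10^4\,\ep^2\Lev\lambda(X)\quad\text{for all }X\in\C^n.\]
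\end{lemma}

\begin{proof}
For $z\in V$ and $\xi=(a,b)\in\C^2$ put
\[N(z,\xi)=|a+b\phi(z)|^2+\ep^2|b|^2.\]
Let $(f,a,b)$ be a closed disc in $V\times\C^2$. Choose $h\in H^2$ with $h(0)=\phi(f(0))$ and $\|\phi\circ f-h\|_\T\le\ep$. Then
\[|a(0)+b(0)\phi(f(0))|\le\int_\T|a+bh|\le\|a+b\,\phi\circ f\|_\T+\ep\|b\|_\T.\]
So the value of $N$ at the center of the disc is at most three times its boundary mean. The Poletsky envelope $N_1$ of $N$ is therefore plurisubharmonic, with
\[N/3\le N_1\le N,\qquad N_1(z,\tau\xi)=|\tau|^2N_1(z,\xi)\quad(\tau\in\C).\]
For every polynomial $R(z,\xi)$, the function $|e^R|^2N_1=N_1(z,e^R\xi)$ is plurisubharmonic. Hence $\log N_1$ is plurisubharmonic.

Next we replace $N_1$ by a Hermitian form. Let $\omega(t)=\min(t^{-2},t^{-4})$. Then $-\log\omega(N_1)$ is plurisubharmonic and $\omega(N)\le\omega(N_1)\le81\omega(N)$. Fix $z$. The weight $\omega(N)$ is radial in the coordinates $(a+b\phi(z),\ep b)$, and $\int_0^\infty s^{2k+3}\omega(s^2)\,ds$ is finite for no integer $k\geq 0$ other than $k=1$. So, for either weight, the square integrable entire functions on $\C^2$ are exactly the linear forms.

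The Bergman kernel for $\omega(N)$ equals $c\ep^2N$ on the diagonal, with $c$ absolute. Let $c\ep^2M(z,\xi)$ be the diagonal Bergman kernel for $\omega(N_1)$. Then $M$ is a Hermitian form in $\xi$, and $N/81\le M\le N$. By Berndtsson's theorem, applied over balls in $V$, $M$ is plurisubharmonic on $V\times\C^2$.

Convolution in $z$ keeps $M$ Hermitian and plurisubharmonic. As $\phi$ is continuous, we may thus assume that $M$ is smooth and $N/100\le M\le2N$ near the given compact set. Complete the square:
\[M=\alpha(z)|a+b\psi(z)|^2+\beta(z)|b|^2,\qquad\alpha,\beta>0.\]
Taking $\xi=(1,0)$ and $\xi=(-\phi(z),1)$ gives
\[1/100\le\alpha\le2,\qquad\alpha|\psi-\phi|^2+\beta\le2\ep^2.\]
In particular $|\psi-\phi|\le15\ep$.

Finally fix $z$, $X$ and $\tau\in\C$, and put $\gamma=\sum\psi_{\overline z_k}(z)\overline X_k$. Along the curve
\[\zeta\mapsto\big(z+\zeta X,\ 1-\tau\zeta\psi(z),\ \tau\zeta\big)\]
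we have $a+b\psi=1+\tau\gamma|\zeta|^2+c'\zeta^2+O(|\zeta|^3)$. Subharmonicity of $M$ at $\zeta=0$ gives
\[\Lev\alpha(X)+2\alpha\re(\tau\gamma)+\beta|\tau|^2\ge0.\]
With $\tau=-\alpha\overline\gamma/\beta$ this reads $|\gamma|^2\le\beta\alpha^{-2}\Lev\alpha(X)$. Take $\lambda=\alpha-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Let $A\subset\D$ be compact and let $\ep>d(\phi,\D\setminus A)$. Choose a smooth $\chi:\D\to[0,1]$ that vanishes near $A$ and equals $1$ outside a compact set $A'\subset\D$. If $A=\emptyset$, take $\chi\equiv1$ and $A'=\emptyset$. Exhaust $\D$ by smooth pseudoconvex domains $\D_\nu\Subset\D$ that contain $A'$. Below, $C$ is absolute, while $c$ may depend on $\D,\chi,\phi,\ep$ but not on $\nu$.

Let $F\in L^2(\D)$ be orthogonal to $A^2(\D)$. By H\"ormander's theorem there is a unique $\dbar$-closed form $SF\in\operatorname{Dom}\dbar^*$ with $\dbar^*SF=F$, and $\|S\|$ is bounded in terms of the diameter of $\D$. Let $P_\nu$ and $S_\nu$ be the corresponding operators on $\D_\nu$. Put $F_\nu=F-P_\nu F$ and $u_\nu=S_\nu F_\nu$ on $\D_\nu$, and extend them by zero.

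Any weak limit $h$ of $P_\nu F$ lies in $A^2(\D)$, and along the corresponding subsequence $\|P_\nu F\|^2=\langle P_\nu F,F\rangle\to\langle h,F\rangle=0$. Thus $F_\nu\to F$ in $L^2(\D)$. Any weak limit $u$ of $u_\nu$ is $\dbar$-closed and satisfies $\langle\dbar\Phi,u\rangle=\langle\Phi,F\rangle$ for all $\Phi\in\operatorname{Dom}\dbar$. Thus $u=SF$. By interior ellipticity and Rellich's lemma, $u_\nu\to SF$ in $L^2(A')$, and the map $F\mapsto SF|_{A'}$ is compact.

Apply Lemma \ref{LemWeight} to $V=\D\setminus A$ and the compact set $\overline{\D_\nu}\cap\supp\chi$. Extend $\lambda$ from a neighborhood of that set to a smooth nonpositive function. Inequality \eqref{EqBasic} for the form $\chi u_\nu$ gives
\[\Big\|\chi\sum_k\psi_{\overline z_k}\overline{u_{\nu,k}}\Big\|\le C\ep\|F\|+c\|u_\nu\|_{A'}.\]
For $g\in A^2(\D)$ we have, on $\D_\nu$,
\[\langle\phi g,F_\nu\rangle=\langle(1-\chi)\phi g+\chi(\phi-\psi)g,F_\nu\rangle+\langle g\chi\dbar\psi+g\psi\dbar\chi,u_\nu\rangle.\]
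Estimating the four terms and letting $\nu\to\infty$, we get
\[|\langle\phi g,F\rangle|\le C\ep\|g\|\|F\|+c\|g\|\|SF\|_{A'}+c\|g\|_{A'}\|F\|.\]
Take $F=H_\phi g$, so that the left side is $\|H_\phi g\|^2$. For $A=\emptyset$ this proves the norm estimate. For general $A$, the last two terms tend to zero as $g$ runs through a weakly null sequence of unit vectors. Hence $\|H_\phi\|_e\le C\ep$.
\end{proof}

\section*{Proof of Theorem \ref{ThmHartogs} and Corollary \ref{CorAlg}}

From now on the dimension is two, and $n$ denotes a frequency. In one variable $\dbar$ means $\partial/\partial\overline z$. Fix a sheet over $D$. We may assume that near the sheet $\D$ is given by $|w|<e^{-\rho(z)}$, so that $\rho$ is subharmonic. Otherwise we use the local coordinate $1/w$, which replaces $\rho$ by $-\rho$ and $a_m$ by $a_{-m}$.

Fix $\overline{D_0}\subset D$ and a point $p\in E=K\cap\overline{D_0}$ with $\mu_p\ne\delta_p$. Define
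\[G(z)=\int\log|z-\zeta|\,d\mu_p(\zeta)-\log|z-p|,\qquad G(p)=+\infty.\]
Then $G$ is upper semicontinuous, it is subharmonic off $p$, and $\Delta G=2\pi(\mu_p-\delta_p)$. By It\^o's formula, $G/\pi$ is the density of the expected occupation measure of Brownian motion before it leaves $E$. Hence $G\ge0$, and $G=0$ off $E$.

For $t>0$ let $G_t=\min(G,t)$ and $F_t=\{G\ge t\}$. The set $F_t$ is a compact subset of $E$. Subtracting the potential of $\mu_p$ from $G_t$ leaves a minimum of two superharmonic functions, so $\Delta G_t\le2\pi\mu_p$. Since $G_t$ has compact support, $\Delta G_t$ is a measure of total variation at most $4\pi$. Mollifying and integrating by parts gives $\int|\nabla G_t|^2\le4\pi t$.

Every point other than $p$ is a Lebesgue point of $G$, by subharmonicity. So the mollifications of $G_t$ converge pointwise off $p$, as well as in $W^{1,2}$. In particular, $G_t$ is absolutely continuous along almost every ray from a given point, away from that point. We will use the cutoff
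\[v=(G_{2t}-G_t)/t,\]
which vanishes off $F_t$ and equals $1$ on $F_{2t}$.

The idea of the next lemma is due to Christ and Fu \cite{CF}. One counts the holes of $F_t$ by capacity, and then uses the pigeonhole principle to make the flux through each hole nearly an integer.

\begin{lemma}\label{LemFlux}
Fix $t>0$. For a sequence of integers $n\to\infty$ there are $s_n,\sigma_n\in W^{1,2}(\C)$, vanishing off $F_t$, such that
\[s_n\sigma_n=v^2,\qquad|s_n|=ve^{n\rho},\qquad|\sigma_n|=ve^{-n\rho},\]
and $\|e^{-n\rho}\dbar s_n\|+\|e^{n\rho}\dbar\sigma_n\|$ is bounded.
\end{lemma}

\begin{proof}
Multiply $\Delta\rho$ by a cutoff to get $b\in C_0^\infty(D)$ with $b\ge0$ and $b=\Delta\rho$ on a disc $D_1\supset\overline{D_0}$. Note that $b=0$ on $E$.

Let $W$ be a bounded component of $\C\setminus F_t$ on which $b\not\equiv0$. Then $b$ attains its maximum $\beta_W$ over $\overline W$ at some $c_W\in W$. Since $b$ is Lipschitz, it is positive on the disc of radius $\kappa\beta_W$ about $c_W$, for a fixed $\kappa>0$. This disc lies in $W$, and $G_t=0$ on it. Each ray from $c_W$ leaves $W$ within distance $R=\operatorname{diam}D$, at a point where $G_t=t$. The Cauchy--Schwarz inequality along the rays gives
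\[\int_W|\nabla G_t|^2\ge\frac{2\pi t^2}{\log(R/(\kappa\beta_W))}.\]
The left sides have a finite sum. So the number $k(L)$ of components with $\beta_W>e^{-L}$ satisfies $\int_1^\infty k(L)L^{-2}\,dL<\infty$. Since $\int^\infty dL/(L\log L)=\infty$, there is a sequence $L\to\infty$ along which
\begin{equation}\label{EqCount}
k(L)\log L=o(L).
\end{equation}

For such an $L$, let $W_1,\ldots,W_k$ be these components and $c_1,\ldots,c_k$ their marked points. Put
\[b_0=\min(b,e^{-L}),\qquad b_1=b-b_0,\qquad m_j=\frac1{2\pi}\int_{W_j}b_1,\qquad Q=\lceil L^2\rceil.\]
Apply Dirichlet's approximation theorem to $Qm_1,\ldots,Qm_k$. It gives integers $n\in[Q,Q^{k+1}]$ and $l_j$ with $|nm_j-l_j|\le1/Q$. By \eqref{EqCount}, $ne^{-L}\to0$.

Let $U=(2\pi)^{-1}\log|\cdot|*b_0$. The function $h=\rho-U-\sum m_j\log|z-c_j|$ is harmonic near $F_t$. We claim that it has a single valued conjugate there. For each $j$, remove from $D_1$ a connected compact subset of $W_j$ that contains $c_j$ and $W_j\cap\supp b_1$. Remove also a closed, connected, unbounded subset of the unbounded component of $\C\setminus F_t$ that contains the rest of $\supp b_1$. What remains is a neighborhood of $F_t$. A closed curve in it has constant winding number on each removed set, and winding number zero on the unbounded one. As $\Delta h$ has total mass zero in each $W_j$, all periods vanish. This proves the claim.

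So there is a zero-free holomorphic function $g$ near $F_t$ with $\log|g|=nh+\sum l_j\log|z-c_j|$. Put
\[\gamma=n\rho-\log|g|=nU+\sum_j(nm_j-l_j)\log|z-c_j|.\]
Each $c_j$ is at distance at least $\kappa e^{-L}$ from $F_t$. Hence
\[\|\nabla\gamma\|_{L^2(F_t)}\lesssim ne^{-L}+k\sqrt L/Q\to0.\]
The functions $s_n=vge^\gamma$ and $\sigma_n=v/(ge^\gamma)$ have the required properties.
\end{proof}

We now bring in compactness, through the localization result \cite[Lemma 1]{CCS}. It states that if $H_\phi$ is compact, $q\in b\D$ and $0<r_1<r_2$, then restriction from $A^2(\D\cap B(q,r_2))$ to $\D\cap B(q,r_1)$, followed by the Hankel operator of the smaller set, is compact.

\begin{lemma}\label{LemWeak}
Let $\phi\in C(\Dc)$, suppose that $H_\phi$ is compact, and let $a=a_m$. Then
\[\int a\,\dbar(\chi v^2)=0\quad\text{for all }\chi\in C^\infty(\C).\]
\end{lemma}

\begin{proof}
Let $\phi_m(z,w)=(2\pi)^{-1}\int_0^{2\pi}\phi(z,e^{i\theta}w)e^{-im\theta}\,d\theta$. Rotated symbols have unitarily equivalent Hankel operators, and the integral converges in the supremum norm. So $H_{\phi_m}$ is compact. On the sheet, $\phi_m=aw^m$.

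Use coordinates $(z,y,\theta)$ with $w=e^{-\rho(z)-y+i\theta}$, so that $\D$ is locally $\{y>0\}$. For $z_0\in\overline{D_0}$ let $q$ be the point with coordinates $(z_0,0,0)$. There is a constant $\Lambda\ge2$ such that, for small $\eta$, the ball $B(q,\Lambda\eta/2)$ contains all points with $|z-z_0|,|y|,|\theta|\le\eta$.

\emph{Step 1.} Let $g_n$ be holomorphic on $\{|z-z_0|<\Lambda\eta\}$, and let $\tau_n\in W^{1,2}$ have compact support in $\{|z-z_0|<\eta\}$. Suppose that $e^{-n\rho}g_n$, $e^{n\rho}\tau_n$ and $e^{n\rho}\dbar\tau_n$ are bounded in $L^2$. We claim that
\begin{equation}\label{EqTest}
\int ag_n\,\dbar\tau_n\to0\quad\text{as }n\to\infty.
\end{equation}

The functions $\sqrt n\,g_nw^{n-m}$ are bounded in $A^2(\D\cap B(q,\Lambda\eta))$, and their mass concentrates at $y=0$. So they tend to zero weakly, and their products with $\phi_m-aw^m$ tend to zero in norm. By localization, there are holomorphic functions $h_n$ such that
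\[\sqrt n\,ag_nw^n-h_n\to0\quad\text{in }L^2(\D\cap B(q,\Lambda\eta/2)).\]

The vector field $\mathcal X=\partial_{\overline z}-i\rho_{\overline z}\partial_\theta$ annihilates holomorphic functions and is divergence free for $dA(z)\,d\theta$. Choose $\omega\in C_0^\infty(-\eta,\eta)$ with integral $1$, and set
\[J_n(F)=\sqrt n\int_0^{1/n}\!\!\iint F\cdot\mathcal X\big(\tau_n(z)\omega(\theta)w^{-n}\big)\,dA\,d\theta\,dy.\]
On the region of integration $|w^{-n}|\le e^{1+n\rho}$. So the functionals $J_n$ are uniformly bounded on $L^2$. Integration by parts gives $J_n(h_n)=0$. On the other hand,
\[J_n(\sqrt n\,ag_nw^n)=\iint ag_n\big(\omega\,\dbar\tau_n-i\rho_{\overline z}\,\omega'\tau_n\big)\,dA\,d\theta=\int ag_n\,\dbar\tau_n.\]
This proves \eqref{EqTest}.

\emph{Step 2.} Cover $\overline{D_0}$ by discs $B_j$ of radius $\eta$ with centers $z_j\in\overline{D_0}$. We arrange that the concentric discs $B_j^*$ of radius $\Lambda\eta$ have overlap bounded independently of $\eta$. Let $\{\chi_j\}$ be a subordinate partition of unity on $\overline{D_0}$ with $|\nabla\chi_j|\lesssim1/\eta$. Take $s_n,\sigma_n$ from Lemma \ref{LemFlux} and put $\tau_{n,j}=\chi_j\chi\sigma_n$. Then $\chi v^2=\sum_js_n\tau_{n,j}$.

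Apply H\"ormander's theorem on $B_j^*$ with the weight $2n\rho+|z-z_j|^2/(\Lambda\eta)^2$. It gives $s_n=g_{n,j}+u_{n,j}$, where $g_{n,j}$ is holomorphic and
\[\|e^{-n\rho}u_{n,j}\|_{B_j^*}\lesssim\eta\|e^{-n\rho}\dbar s_n\|_{B_j^*}.\]
By \eqref{EqTest}, $\int a\,\dbar(g_{n,j}\tau_{n,j})\to0$ for each $j$. Let $\operatorname{osc}(\eta)$ be the largest oscillation of $a$ on one of the $B_j$. Then
\begin{align*}
\Big|\int a\,\dbar(u_{n,j}\tau_{n,j})\Big|
&=\Big|\int(a-a(z_j))\big(\tau_{n,j}\dbar s_n+u_{n,j}\dbar\tau_{n,j}\big)\Big|\\
&\lesssim\operatorname{osc}(\eta)\,\|e^{-n\rho}\dbar s_n\|_{B_j^*}\big(\|v\|_{B_j}+\eta\|e^{n\rho}\dbar\sigma_n\|_{B_j}\big).
\end{align*}
Sum over $j$ with the Cauchy--Schwarz inequality, and let $n\to\infty$. We obtain $|\int a\,\dbar(\chi v^2)|\lesssim\operatorname{osc}(\eta)$, with a constant independent of $\eta$. Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmHartogs}]
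Theorem \ref{ThmMain} shows that ii implies i.

\emph{i implies iii.} Holomorphy along discs is the theorem of Clos, \c{C}elik and \c{S}ahuto\u{g}lu. It remains to prove \eqref{EqFine}, which is trivial if $\mu_p=\delta_p$. Otherwise let $\alpha$ be $a_m$ or $za_m$. Lemma \ref{LemWeak} says that $\dbar(\alpha v^2)=\alpha\,\dbar(v^2)$ in the sense of distributions. The right side is in $L^2$, and it vanishes almost everywhere on $F_{2t}$.

For $T>2t$ let $u=G_T-G_{2t}$. This function is in $W^{1,2}$ and is supported in $F_{2t}$. The measure $\Delta u$ has total variation at most $8\pi$, and it has no atom because $u$ is bounded. Let $A_\ep$ be the mollifications of $\alpha v^2$. They converge boundedly to $\alpha$ at every point of $F_{2t}\setminus\{p\}$. Hence
\[\int\alpha\,d(\Delta u)=\lim_{\ep\to0}\int A_\ep\,d(\Delta u)=-4\lim_{\ep\to0}\int\dbar A_\ep\,\frac{\partial u}{\partial z}=0.\]
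As $t\to0$ and $T\to\infty$, we have $u\to G$ in $L^1$. So $\Delta u\to2\pi(\mu_p-\delta_p)$ weakly as measures on $E$. This proves \eqref{EqFine}.

\emph{iii implies ii.} By Lemma \ref{LemLimit}, it suffices to show that $\phi$ is stochastically holomorphic on $b\D$. Let $(Z,k)$ be a conformal martingale with $Z=(z,w)$ in $b\D$. Put $L=r_w\partial_z-r_z\partial_w$ and $\ell=\Lev r(L)$. It\^o's formula for $r(Z)=0$ shows that
\begin{equation}\label{EqIto}
dZ=L(Z)\,dM\quad\text{and}\quad\ell(Z)\,d\langle M,\overline M\rangle=0
\end{equation}
for a scalar conformal martingale $M$.

We first show that $Z$ stays either in $\{r_w=0\}$ or in $\{r_w\neq0\}$. By rotation invariance, $Y=wr_w$ is real and has the same zeros as $r_w$. Write $w\partial_w=c_1L+Y\nu$, where $\nu$ is a smooth $(1,0)$ field with $\nu r=1$. Pairing with $\Lb$ under the complex Hessian of $r$ gives
\[\Lb Y=c_1\ell+c_2Y,\]
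with $c_1,c_2$ smooth. Consider a boundary point where $\ell=0$. There $L\ell=0$, because $\ell\ge0$ on $b\D$. Hence $LY$, $\Lb Y$ and $L\Lb Y$ are $O(|Y|)$ at such points.

The operator $u\mapsto L\Lb u-\Lev u(L)$ is a $(0,1)$ vector field that sends $r$ to $-\ell$. At the points in question it is therefore a multiple of $\Lb$, and so $\Lev Y(L)=O(|Y|)$ as well. By \eqref{EqIto} and It\^o's formula, $dY(Z)=Y(Z)\,dS$ for a continuous real semimartingale $S$ with $S_0=0$. Thus $Y(Z)=Y(Z_0)\exp(S-\langle S\rangle/2)$, which vanishes always or never.

Suppose that $r_w(Z)\equiv0$. Then $z$ is constant by \eqref{EqIto}. So $Z$ stays in one component of a slice $b\D\cap\{z=z_0\}$. This component is a closed annulus, a closed disc, a circle or a point, and $\phi$ is holomorphic in its interior. There $\phi$ is a uniform limit of Laurent polynomials in $w$ without poles on the component. Lemma \ref{LemRules}(a) applies.

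Suppose that $r_w(Z)$ never vanishes. By Lemma \ref{LemRules}(b), we may assume that $Z$ stays in a sheet, over a closed disc $\overline{D_0}\subset D$. By Fej\'er's theorem, it suffices to treat the functions $a(z)w^m$ with $a=a_m$. The process $z$ is a time change of a planar Brownian motion $B$. By \eqref{EqIto}, the part of the path of $B$ traced by $z$ spends no time in the open set $\{\Delta\rho\neq0\}$. So either $z$ is constant, or this part of the path lies in $E=K\cap\overline{D_0}$.

In the second case, stop $B$ when it leaves $E$. By \eqref{EqFine} and the Markov property, $a(B)$ and $Ba(B)$ are martingales. The martingale representation theorem gives $da(B)=H\,dB+H'\,d\overline B$. Since $Ba(B)$ is a martingale, $H'=0$. Thus $a(z)$ is a stochastic integral with respect to $dz$, and $(Z,k,a(z))$ is a conformal martingale. Hence $a(z)w^mk$ is a local martingale, as required.
\end{proof}

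\begin{proof}[Proof of Corollary \ref{CorAlg}]
Necessity is proved in \cite{CCS}. For sufficiency, we show that $\phi$ is stochastically holomorphic on $X=b\D$ and apply Lemma \ref{LemLimit} and Theorem \ref{ThmMain}.

First let $\Gamma$ be any complex algebraic curve. Near a regular point of $\Gamma$, a linear projection identifies $X\cap\Gamma$ with a compact semialgebraic planar set. The complement of such a set has finitely many components, and $\phi$ is holomorphic in its interior. So Mergelyan's theorem and Lemma \ref{LemRules}(a) apply. The singular points of $\Gamma$ lie in the zero set of a polynomial that has only finitely many zeros on $\Gamma$. By Lemma \ref{LemRules}(b) and (c), $\phi$ is stochastically holomorphic on $X\cap\Gamma$.

By the same two rules, it remains to work near points of $X$ outside a complex algebraic curve, which we may enlarge finitely many times. Stratify $X$ into connected real analytic semialgebraic manifolds. We arrange that each three dimensional stratum is strongly pseudoconvex or Levi flat, and that each two dimensional stratum is complex or totally real. The complex strata and the strata of dimension at most one lie in a complex algebraic curve. The three dimensional strata are locally convexifiable, so Lemma \ref{LemRules}(d) applies to them.

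We are left with a generic point of a totally real stratum $M$. Since $X$ is a topological manifold, it consists locally of $M$ and two connected pieces of three dimensional strata. A conformal martingale in $X$ is locally constant on a strongly pseudoconvex piece, as in \eqref{EqIto}. It can neither enter nor leave such a piece, so we may delete these pieces.

The leaves of a Levi flat stratum $\Sigma\subset\{Q(x,\overline x)=0\}$, with $Q$ an irreducible polynomial, lie in the Segre curves $\{Q(\cdot,\overline q)=0\}$. Let $q=q(t)$ run through an algebraic arc in $\Sigma$ transverse to the leaves, and solve for $t$. This gives a nonconstant algebraic function $R$ that is constant on the leaves in an open subset of $\Sigma$. Off a complex algebraic curve, all branches of $R$ are holomorphic with $dR\ne0$. Tangency of the leaves to the level sets of some branch is an algebraic condition, so it persists on all of $\Sigma$.

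Hence each Levi flat piece at our point has a holomorphic first integral $R$. It maps the piece and $M$ into a semialgebraic curve. After discarding finitely many level curves, this curve is locally a regular real analytic arc. We may then normalize $R$ to be real on the piece and on $M$.

Suppose that there are two Levi flat pieces and that their first integrals $R_1,R_2$ are independent. Off a further curve, $(R_1,R_2)$ are coordinates in which $M=\mathbb R^2$. Then $X$ is locally the boundary of a convex wedge $\{\pm\im R_1\ge0,\ \pm\im R_2\ge0\}$. In the other cases there are holomorphic coordinates in which $M=\mathbb R^2$ and all remaining pieces lie in one real hyperplane. What remains of $X$ is then locally that hyperplane, a closed half of it, or $\mathbb R^2$. In every case Lemma \ref{LemRules}(d) applies.
\end{proof}

\end{document}
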